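\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Double-coset Kazhdan-Lusztig polynomials]{Double-coset Kazhdan-Lusztig polynomials as quantum link invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the alternating sums of Kazhdan-Lusztig polynomials over all double cosets of $S_m\times\cdots\times S_m$, when the top element is the block version of a smooth permutation. Up to an explicit monomial, each nonzero sum is the quantum $\mathfrak{sl}_m$ invariant of a spatial graph that depends only on the double coset.

The Jones polynomial of every link occurs in this way, as does every $\mathfrak{sl}_m$ link polynomial colored by exterior powers. An evaluation at a root of unity shows that the sums vanish only when the Bruhat order forces them to.

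This answers a question of Lapid, and quantizes an identity of Lapid-M\'inguez for smooth permutations.
\end{abstract}

\maketitle

\section{Introduction}

The double cosets of $W_m=S_m\times\cdots\times S_m$ in $S_{mk}$ are indexed by the $k\times k$ matrices $L$ of non-negative integers whose rows and columns all sum to $m$. For such a double coset $\sigma_L$, and a permutation $w\in S_k$ with block version $\tilde w\in S_{mk}$, consider
\[
D_{L,w}(q)=\sum_{u\in\sigma_L}(-1)^{\ell(u)}P_{u,\tilde w}(q).
\]
Up to signs and powers of $q$, these sums are entries of the transition matrix from the dual canonical basis of $U_v(\mathfrak{sl}_\infty)^+$ to a dual PBW basis \cite{Bru,Gur}. At $q=1$ they express irreducible representations of $p$-adic general linear groups in terms of standard ones.

Suppose that the Schubert variety of $w$ is smooth. Lapid and M\'inguez deduced from their work on square-irreducible representations that $D_{L,w}(1)$ is a coefficient of the $m$-th power of the determinant \cite[Theorem 10.11]{LM}. The polynomial itself was known in two situations. When $L$ is a multiple of a permutation matrix, $D_{L,w}$ is a parabolic Kazhdan-Lusztig polynomial up to sign, and Gurevich \cite{Gur} showed that it is a monomial. When $m=2$ and $w$ is a Coxeter element, Lapid \cite{Lap} computed it for all $L$. He noted that he had not even a conjectural extension to the other smooth $w$. The nature of the sums $D_{L,w}$ is also raised as a problem in \cite{Gur}.

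We solve this problem for all smooth $w$, all $m$ and all $L$ (Theorem \ref{main}). The answer is topological. Place $k$ points on each of two skew lines in $\mathbb R^3$, and join the $i$-th point of the first line to the $j$-th point of the second by a segment labelled $L_{ij}$. Let $\langle L\rangle$ be the suitably normalized Reshetikhin-Turaev $\mathfrak{sl}_m$ invariant of this spatial graph. Then
\[
D_{L,w}=q^{\binom m2\ell(w)}\langle L\rangle ,
\]
whenever $\sigma_L$ contains an element below $\tilde w$.

The monomials of \cite{Gur} come from graphs that consist of disjoint segments. At the other extreme, a matrix of zeros and ones with $m=2$ is a grid diagram, and every link has one. Hence the Jones polynomial of every link is a double-coset sum (Corollary \ref{links}). This explains why Lapid's formula has no elementary extension. We also obtain a product formula at $(m+1)$-st roots of unity, which shows exactly which sums vanish (Corollary \ref{roots}). It is a $q$-analogue of a congruence of Glynn \cite{Gly}.

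The proof takes place in the Hecke algebra and does not use \cite{LM}. On the topological side, the $(m+1)$-st exterior power of an $m$-dimensional space is zero. On the Kazhdan-Lusztig side, cell theory shows that $\tilde w$ annihilates the corresponding antisymmetrizer at each descent of $w$. The two sides therefore satisfy common linear relations, and a smooth permutation has enough descents for these relations to determine them.

Several ingredients are borrowed. The induction on smooth permutations is that of Gasharov \cite{Gas}. The linear relations come from the multiplication rule of \cite{BLM}. The description of double cosets by webs belongs to quantum skew Howe duality \cite{CKM,BEEO}. Kazhdan-Lusztig theory also enters link theory through functors on category $\mathcal O$ \cite{MS}, but we have not seen the identity above in that setting.

We treat only smooth $w$. The results of \cite{LM,Gur} also allow a singular $w$, for cosets above a $213$-avoiding smooth point. We do not prove the corresponding extension of our formula.

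\section{Type $A$ ingredients}

\subsection{Block permutations and double cosets}

Fix $m,k\geq1$ and put $n=mk$. For $u\in S_n$ we write $\ell(u)$ for its length and $\epsilon(u)=(-1)^{\ell(u)}$. Permutations are composed as functions, and $P_{u,y}=0$ unless $u\leq y$.

Let $B_i=\{m(i-1)+1,\ldots,mi\}$, and let $W_m$ be the subgroup that preserves each of $B_1,\ldots,B_k$. For $w\in S_k$, the permutation $\tilde w$ maps $B_i$ increasingly onto $B_{w(i)}$. Thus $\ell(\tilde w)=m^2\ell(w)$.

Let $\mathcal M_k$ be the set of $k\times k$ matrices of non-negative integers with all row and column sums equal to $m$. The double coset of $L\in\mathcal M_k$ is
\[
\sigma_L=\{u\in S_n:\ |u(B_i)\cap B_j|=L_{ij}\text{ for all }i,j\}.
\]
Its shortest element $u_L$ cuts $B_i$ into consecutive intervals of lengths $L_{i1},\ldots,L_{ik}$. It maps the $j$-th interval increasingly into $B_j$, where the images are arranged by increasing $i$. We write $E_{ij}$ for the matrix units.

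Suppose that $L_{dk}=m$, and let $L'\in\mathcal M_{k-1}$ be obtained by deleting row $d$ and column $k$. Let $\gamma\in S_k$ be the cycle with $\gamma(d)=k$ and $\gamma(i)=i-1$ for $i>d$. Then $\tilde\gamma$ is the shortest element of its coset $(S_{n-m}\times S_m)\tilde\gamma$, and
\begin{equation}\label{factor}
\sigma_L=(\sigma_{L'}\times S_m)\,\tilde\gamma,\qquad u_L=u_{L'}\tilde\gamma,\qquad \ell(u_L)=\ell(u_{L'})+m^2(k-d).
\end{equation}
Likewise, if $w(d)=k$, then $w=w'\gamma$ with $w'\in S_{k-1}$ and $\ell(w)=\ell(w')+k-d$.

\begin{lemma}\label{delD}
If $w(d)=k$ and $L_{dk}=m$, then $D_{L,w}=(-1)^{m(k-d)}D_{L',w'}$.
\end{lemma}

\begin{proof}
If $x,y$ lie in a standard parabolic subgroup $J$ and $g$ is shortest in $Jg$, then $P_{xg,yg}=P_{x,y}$ \cite[Lemma 9.10]{Lus}. For $u=(u',h)\tilde\gamma\in\sigma_L$ this gives $P_{u,\tilde w}=P_{u',\tilde w'}P_{h,1}$, which vanishes unless $h=1$. Now sum over $u$, using $\epsilon(\tilde\gamma)=(-1)^{m(k-d)}$.
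\end{proof}

\subsection{Smooth permutations and their hulls}

We call $w\in S_k$ \emph{smooth} if it avoids the patterns $3412$ and $4231$. By \cite{LS}, this is equivalent to the smoothness of its Schubert variety. The \emph{hull} of any $w\in S_k$ is
\[
\Gamma(w)=\Big\{(i,j):\ \min_{a\geq i}w(a)\leq j\leq\max_{a\leq i}w(a)\Big\}.
\]
The hull of $w^{-1}$ is the transpose of $\Gamma(w)$, and the hull of the longest element $w_0$ is the full square. We write $L\subseteq\Gamma(w)$ when all nonzero entries of $L$ lie in the hull.

If $u\leq\tilde w$, then $\min_{b\geq a}\tilde w(b)\leq u(a)\leq\max_{b\leq a}\tilde w(b)$ for all $a$. Hence
\begin{equation}\label{support}
D_{L,w}\neq0\quad\Longrightarrow\quad u_L\leq\tilde w\quad\Longrightarrow\quad L\subseteq\Gamma(w).
\end{equation}

Say that $w$ has a \emph{decreasing tail at $d$} if $k=w(d)>w(d+1)>\cdots>w(k)$. The first part of the next lemma is from \cite{Gas}.

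\begin{lemma}\label{tail}
\begin{enumerate}
\item If $w$ is smooth, then $w$ or $w^{-1}$ has a decreasing tail.
\item Suppose that $w$ has a decreasing tail at $d$. Then the rows $d,\ldots,k$ of $\Gamma(w)$ are equal, and they are the only rows that meet column $k$. Deleting row $d$ and column $k$ from $\Gamma(w)$ leaves $\Gamma(w')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $d=w^{-1}(k)$ and $f=w(k)$. We may assume $d<k$. The values larger than $f$ in the positions after $d$ are decreasing, since $w$ avoids $4231$. So if $w$ has no decreasing tail, there is $i$ with $d<i<k$ and $w(i)<f$. If $w^{-1}$ has none, there is $i'<d$ with $w(i')>f$. Should both happen, the positions $i',d,i,k$ would form the pattern $3412$.

(2) The rows $d,\ldots,k$ all equal the interval $[w(k),k]$. The earlier rows do not reach $k$, and they are the same for $w$ and $w'$. If $d<k$, then $w^{-1}(k-1)\leq d+1$. Hence the rows $d,\ldots,k-1$ of $\Gamma(w')$ all equal $[w(k),k-1]$.
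\end{proof}

\subsection{Grid graphs}\label{grid}

For $L\in\mathcal M_k$, let $G_L\subset\mathbb R^3$ be the graph with vertices $(i,0,0)$ and $(0,j,1)$, for $1\leq i,j\leq k$. It has a straight edge labelled $L_{ij}$ from $(i,0,0)$ to $(0,j,1)$ whenever $L_{ij}>0$. At height $z$ this edge passes through $((1-z)i,zj,z)$, so distinct edges meet only at vertices.

Project along $(x,y,z)\mapsto(x+y,z)$. The edges $(i,j)$ and $(i',j')$ cross exactly when $(i-i')(j-j')<0$, and the one with the larger first index always passes on the same side. We take these crossings to be positive. Replacing each edge by as many parallel strands as its label then gives the positive permutation braid of $u_L$.

Suppose now that every row and column of $L$ has exactly two nonzero entries, so that $G_L$ is a link. The two edges at $(i,0,0)$ lie in the plane $x=(1-z)i$. For different $i$ these planes are disjoint below the height $z=1/2$. We may therefore push the lower half of the link to just below that height, where it becomes a family of parallel segments, one for each row of $L$. The upper half similarly becomes a family of segments, one for each column. This is the \emph{grid diagram} whose markings are the nonzero entries of $L$. Every link has a grid diagram \cite{Cro}.

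\section{Hecke algebras and quantum invariants}

Put $q=v^{-2}$ and $p=q^{-1}=v^2$. We use the quantum integers $[a]=1+p+\cdots+p^{a-1}$ and their factorials, and write $[L]!=\prod_{i,j}[L_{ij}]!$.

\subsection{Double-coset elements}

Let $\mathcal H$ be the Hecke algebra of $S_n$ over $\mathbb Q(v)$, with basis $T_u$ and relations $(T_s-q)(T_s+1)=0$. Let $*$ be the anti-involution $T_u\mapsto T_{u^{-1}}$. Set
\[
t_u=(-q)^{-\ell(u)}T_u,\qquad \theta_X=\sum_{u\in X}t_u\quad(X\subseteq S_n),\qquad\theta_L=\theta_{\sigma_L}.
\]
The $t_u$ satisfy the same multiplication rules as the $T_u$, with $p$ in place of $q$. In particular, $t_h\theta_J=\theta_Jt_h=p^{\ell(h)}\theta_J$ for $h$ in a standard parabolic subgroup $J$.

Let $X$ be a double coset of two standard parabolic subgroups $J,J'$. Let $M$ be its matrix of block intersections, and $u$ its shortest element. The usual factorization of the elements of $X$ gives
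\begin{equation}\label{dc}
\theta_J\,t_y\,\theta_{J'}=p^{\ell(y)-\ell(u)}\,[M]!\;\theta_X\qquad(y\in X).
\end{equation}

Fix $1\leq i<k$. Let $W'$ be the parabolic subgroup obtained from $W_m$ by moving the point $mi+1$ from block $i+1$ to block $i$. Let $Y$ be the set of shortest representatives of $(W_m\cap W')\backslash W_m$, so that
\[
\theta_{W_m\cap W'}\theta_Y=\theta_{W_m}.
\]
The elements of $Y$ move only points of $B_{i+1}$.

The double cosets $X_M\in W_m\backslash S_n/W'$ are indexed by matrices $M$ with all column sums $m$, and with row sums $m+1$ in row $i$, $m-1$ in row $i+1$ and $m$ elsewhere. When $M_{ij}>0$, put
\[
M^j=M-E_{ij}+E_{i+1,j}\in\mathcal M_k .
\]

\begin{lemma}\label{blm}
There are integers $n_j\geq0$, depending on $M$, such that
\[
\theta_{X_M}\theta_Y=\sum_{j:\,M_{ij}>0}p^{n_j}\,[M_{i+1,j}+1]\;\theta_{M^j}.
\]
\end{lemma}

\begin{proof}
Divide $X_M$ into the sets $X_j=\{u\in X_M:u(mi+1)\in B_j\}$. Each nonempty $X_j$ is a double coset for $(W_m,W_m\cap W')$, and lies in $\sigma_{M^j}$. Its matrix is $M-E_{ij}$ with an extra row containing a single $1$. If $y$ is its shortest element, two applications of \eqref{dc} give
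\[
\theta_{X_j}\theta_Y=\frac{\theta_{W_m}t_y\theta_{W_m}}{[M-E_{ij}]!}
=p^{\ell(y)-\ell(u_{M^j})}\frac{[M^j]!}{[M-E_{ij}]!}\,\theta_{M^j}.
\]
The last quotient is $[M_{i+1,j}+1]$.
\end{proof}

We say that a function $f$ on $\mathcal M_k$ \emph{satisfies the $i$-th relation} if, for all $M$ as above,
\begin{equation}\label{rel}
\sum_{j:\,M_{ij}>0}p^{n_j}\,[M_{i+1,j}+1]\,f(M^j)=0.
\end{equation}
This makes sense for $f$ with values in any field containing a chosen nonzero value of $p$.

\subsection{The tensor representation}

Let $V$ be the vector representation of $U_v(\mathfrak{sl}_m)$, with basis $e_1,\ldots,e_m$. Its braiding is a scalar multiple of
\[
R(e_a\otimes e_b)=\begin{cases}
e_b\otimes e_a& a<b,\\
v^{-1}e_a\otimes e_a& a=b,\\
e_b\otimes e_a+(v^{-1}-v)\,e_a\otimes e_b& a>b.
\end{cases}
\]
The algebra $\mathcal H$ acts on $V^{\otimes n}$ by letting $t_s$ act as $-vR$ on the corresponding adjacent factors. This action commutes with the quantum group \cite{Jim}. Let $(\cdot,\cdot)$ be the bilinear form for which the tensor basis is orthonormal. The matrix of $R$ is symmetric, so the adjoint of $h\in\mathcal H$ is $h^*$.

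The image of $\theta_{S_a}$ on $V^{\otimes a}$ is the quantum exterior power $\Lambda^a$. It is zero for $a=m+1$. For $a=m$ it is spanned by the invariant vector
\[
\Omega=\theta_{S_m}(e_1\otimes\cdots\otimes e_m)=\sum_{h\in S_m}(-v)^{\ell(h)}e_{h(1)}\otimes\cdots\otimes e_{h(m)},
\]
and $(\Omega,\Omega)=[m]!$. Put $\mathbf e=(e_1\otimes\cdots\otimes e_m)^{\otimes k}$ and define
\begin{equation}\label{bracket}
\langle L\rangle=(\theta_L\mathbf e,\mathbf e)=\frac{(t_{u_L}\Omega^{\otimes k},\Omega^{\otimes k})}{[L]!}.
\end{equation}
The second equality is \eqref{dc}.

\begin{proposition}\label{topside}
Let $\kappa=(-1)^mp^{\binom m2}$.
\begin{enumerate}
\item The function $L\mapsto\langle L\rangle$ satisfies the $i$-th relation for every $i$.
\item It is invariant under transposition of $L$.
\item If $L_{dk}=m$, then $\langle L\rangle=\kappa^{k-d}\langle L'\rangle$.
\item If $L$ is $m$ times the matrix of $x\in S_k$, then $\langle L\rangle=\kappa^{\ell(x)}$.
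\end{enumerate}
\end{proposition}

\begin{proof}
The group $W'$ has a factor $S_{m+1}$, so $\theta_{W'}$ acts as zero on $V^{\otimes n}$. By \eqref{dc}, so does $\theta_{X_M}$, and (1) follows from Lemma \ref{blm}. Part (2) holds because transposing $L$ replaces $\theta_L$ by $\theta_L^*$.

Consider the product of $m$ copies of $R$ that moves one tensor factor across the next $m$. By the formula for $R$, it sends $e_1\otimes\Omega$ to $v^{-1}\Omega\otimes e_1$. Since $\Omega$ is invariant and $V$ is irreducible, the same holds with any vector in place of $e_1$. Moving $m$ factors in turn, we find that $t_{\tilde s}$ multiplies $\Omega^{\otimes k}$ by $(-v)^{m^2}v^{-m}=\kappa$, for each simple reflection $s\in S_k$. Hence
\[
t_{\tilde x}\Omega^{\otimes k}=\kappa^{\ell(x)}\Omega^{\otimes k}\qquad(x\in S_k).
\]
Parts (3) and (4) now follow from \eqref{factor} and \eqref{bracket}.
\end{proof}

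We write $\doteq$ for equality up to a sign and a rational power of $q$.

\begin{proposition}\label{moy}
The element $\langle L\rangle$ is, in the sense of $\doteq$, the Reshetikhin-Turaev invariant of $G_L$, where an edge labelled $a$ carries $\Lambda^a$ and the vertices are normalized as in \cite{MOY,CKM}.

In particular, let $K$ be an oriented link whose components are colored by integers between $1$ and $m-1$. Take a grid diagram of $K$. Form $L$ by putting $a$ at the $X$-markings, and $m-a$ at the $O$-markings, of each component of color $a$. Then $\langle L\rangle\doteq J^{(m)}_K$, the unreduced $\mathfrak{sl}_m$ polynomial of $K$ colored by the corresponding exterior powers.
\end{proposition}

\begin{proof}
Identify $\Lambda^m$ with the trivial module. A vertex with edge labels $a_1,\ldots,a_r$ is interpreted by one of the two intertwiners
\[
\iota:1\mapsto\Omega\in\Lambda^{a_1}\otimes\cdots\otimes\Lambda^{a_r},\qquad
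\mu:\xi\mapsto\frac{(\xi,\Omega)}{[a_1]!\cdots[a_r]!}.
\]
These are the splitting and merging maps of \cite{CKM}, up to $\doteq$. Their composite $\mu\iota$ is the quantum multinomial coefficient. By Section \ref{grid}, $t_{u_L}$ acts on the tensor product of the $\Lambda^{L_{ij}}$ as the braid formed by the edges of $G_L$, again up to $\doteq$. So \eqref{bracket} is the composite of $k$ splittings, this braid and $k$ mergings. That composite is the invariant of $G_L$.

In the second statement $G_L$ is the link $K$, with the orientation reversed on every other edge. On those edges we identify $\Lambda^{m-a}$ with $(\Lambda^a)^*$. Then $\iota$ and $\mu$ become multiples of the coevaluation and the evaluation. The product of the two scalars is $\doteq1$, since $\mu\iota$ is the quantum dimension of $\Lambda^a$ up to a monomial. Exchanging the two edges at a vertex only changes the framing. Each component has as many splittings as mergings, so the claim follows.
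\end{proof}

\subsection{The Kazhdan-Lusztig basis}

Put $C_y=\sum_uP_{u,y}T_u$. If $ys<y$ for a simple reflection $s$, then $C_yT_s=qC_y$. On the other hand, $T_s\theta_J=-\theta_J$ for $s\in J$. Therefore
\begin{equation}\label{kill}
C_y\theta_J=0\quad\text{whenever $y$ has a right descent in $J$.}
\end{equation}

We use two facts from the theory of cells.
\begin{itemize}
\item[(C1)] Let $J$ be a standard parabolic subgroup, $z\in J$, and $x$ the shortest element of $xJ$. Then $C_{xz}$ is a linear combination of elements $T_{x'}C_{z'}$, where $z'\in J$ lies below $z$ in the left cell preorder of $J$ \cite{Ge1}.
\item[(C2)] The two-sided cell preorder of a symmetric group is given by dominance of Robinson-Schensted shapes \cite{Ge2}. In particular, the elements $C_z$ for which $z$ has no increasing subsequence of length $m+1$ span a two-sided ideal, and this set of $z$ is closed downwards in the preorder.
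\end{itemize}

\begin{proposition}\label{klside}
Let $w\in S_k$ be any permutation with $w(i)>w(i+1)$. Then $L\mapsto D_{L,w}$ satisfies the $i$-th relation.
\end{proposition}

\begin{proof}
Let $J\cong S_{2m}$ be the group of permutations of $B_i\cup B_{i+1}$, and let $I$ be the ideal of its Hecke algebra described in (C2). Write $\tilde w=xz$ as in (C1). Since $w(i)>w(i+1)$, the element $z$ exchanges the two blocks, and its longest increasing subsequence has length $m$. Hence $C_{\tilde w}\in\mathcal HI$. As $Y\subseteq J$, we also have $C_{\tilde w}\theta_Y^*\in\mathcal HI$.

Let $C_{z'}$ be a basis element of $I$. Then $z'$ is not increasing on the $m+1$ consecutive points of $B_i\cup\{mi+1\}$, so it has a right descent in $W'$. By \eqref{kill}, $I\theta_{W'}=0$. Thus
\[
C_{\tilde w}\,\theta_Y^*\,\theta_{W'}=0.
\]

Let $\tau$ be the standard trace, for which $\tau(T_uT_y^*)=q^{\ell(u)}\delta_{u,y}$, and put $\phi(h)=\tau(C_{\tilde w}h^*)$. Then $\phi(t_u)=\epsilon(u)P_{u,\tilde w}$, so $\phi(\theta_L)=D_{L,w}$. By \eqref{dc} we have $\theta_{X_M}^*\in\theta_{W'}\mathcal H$, and therefore
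\[
\phi(\theta_{X_M}\theta_Y)=\tau(C_{\tilde w}\,\theta_Y^*\,\theta_{X_M}^*)=0.
\]
Lemma \ref{blm} turns this into \eqref{rel}.
\end{proof}

\section{Comparison}

\subsection{Straightening}

\begin{lemma}\label{straight}
Suppose that $w$ has a decreasing tail at $d$. Let $f$ be a function on $\mathcal M_k$ with values in a field in which $p$ and $[1],\ldots,[m]$ are nonzero. Assume that $f$ satisfies the $i$-th relation for $d\leq i<k$, and that it vanishes on all $L\subseteq\Gamma(w)$ with $L_{dk}=m$. Then $f$ vanishes on all $L\subseteq\Gamma(w)$.
\end{lemma}

\begin{proof}
We use induction on $\sum_a aL_{ak}$. Let $L\subseteq\Gamma(w)$ with $L_{dk}<m$. By Lemma \ref{tail}(2), there is $i\geq d$ with $L_{i+1,k}>0$. Apply \eqref{rel} to
\[
M=L+E_{ik}-E_{i+1,k}.
\]
The term $j=k$ is $f(L)$ times the nonzero scalar $p^{n_k}[L_{i+1,k}]$. For $j<k$, the matrix $M^j$ lies in $\Gamma(w)$, because rows $i$ and $i+1$ of the hull are equal. It also has a smaller value of $\sum_a aM^j_{ak}$. So all these terms vanish, and $f(L)=0$.
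\end{proof}

\begin{theorem}\label{main}
Let $w\in S_k$ be smooth and $m\geq1$. For every $L\in\mathcal M_k$,
\[
\sum_{u\in\sigma_L}\epsilon(u)P_{u,\tilde w}(q)=
\begin{cases}
q^{\binom m2\ell(w)}\,\langle L\rangle & \text{if }L\subseteq\Gamma(w),\\[2pt]
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
The second case is \eqref{support}. We prove the first by induction on $k$. For $k=1$ both sides equal $1$.

The statement is unchanged when $w$ is inverted and $L$ is transposed. This follows from $P_{u,y}=P_{u^{-1},y^{-1}}$ and Proposition \ref{topside}(2). By Lemma \ref{tail}(1), we may therefore assume that $w$ has a decreasing tail at some $d$. Put
\[
f(L)=p^{\binom m2\ell(w)}D_{L,w}-\langle L\rangle .
\]
Every $i$ with $d\leq i<k$ is a descent of $w$. By Propositions \ref{topside}(1) and \ref{klside}, $f$ satisfies the $i$-th relation for these $i$.

Let $L\subseteq\Gamma(w)$ with $L_{dk}=m$. The permutation $w'$ is smooth, being a pattern of $w$, and $L'\subseteq\Gamma(w')$ by Lemma \ref{tail}(2). Since $\ell(w)=\ell(w')+k-d$, Lemma \ref{delD} and Proposition \ref{topside}(3) give
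\[
f(L)=\kappa^{k-d}\Big(p^{\binom m2\ell(w')}D_{L',w'}-\langle L'\rangle\Big).
\]
This is zero by induction. Lemma \ref{straight} completes the proof.
\end{proof}

As a check, take $m=k=2$, $\tilde w=3412$, and $L$ the matrix of ones. Nine elements of $\sigma_L$ lie below $3412$: one of length $1$, with polynomial $1+q$, and four each of lengths $2$ and $3$, with polynomial $1$. Their alternating sum is $-(1+q)$. The graph $G_L$ is an unknot, and \eqref{bracket} gives $\langle L\rangle=-(1+p)$, as the theorem requires.

\begin{remark}
If $L$ is $m$ times the matrix of $x\leq w$, the theorem and Proposition \ref{topside}(4) give
\[
\sum_{h\in W_m}\epsilon(h)P_{\tilde xh,\tilde w}=q^{\binom m2(\ell(w)-\ell(x))},
\]
which is the formula of \cite{Gur} for smooth $w$.

At $v=1$, the first expression in \eqref{bracket} is the signed count of the $u\in\sigma_L$ that preserve residues modulo $m$. This is the coefficient of $\prod z_{ij}^{L_{ij}}$ in $\det(z_{ij})^m$. So the theorem also recovers the identity of \cite{LM} for smooth $w$.
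\end{remark}

\subsection{Link polynomials}

\begin{corollary}\label{links}
Let $K$ be an oriented link colored by integers between $1$ and $m-1$, and let $L$ be the matrix attached to a grid diagram of $K$ in Proposition \ref{moy}. For every smooth $w$ with $L\subseteq\Gamma(w)$, and in particular for $w=w_0$,
\[
\sum_{u\in\sigma_L}\epsilon(u)P_{u,\tilde w}(q)\doteq J^{(m)}_K .
\]
For $m=2$ the right hand side is $\doteq(1+q)V_K(q)$, where $V_K$ is the Jones polynomial.
\end{corollary}

\begin{proof}
Combine Theorem \ref{main} with Proposition \ref{moy}. The opposite convention for crossings replaces $K$ by its mirror image.
\end{proof}

Thus a link with a grid diagram of size $k$ has its Jones polynomial encoded in a single double coset of $S_{2k}$. For example, let $k=5$, and let $L_{ij}=1$ when $j-i\equiv0,2\pmod5$. This is a trefoil, so the corresponding sum in $S_{10}$ is $\doteq(1+q)(1+q^2-q^3)$, up to the substitution $q\mapsto q^{-1}$.

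A link diagram can be converted into a grid diagram in polynomial time, and the omitted monomial can be read off the diagram. Computing the Jones polynomial is $\#\mathrm P$-hard \cite{JVW}. Hence so is computing $D_{L,w_0}$ for $m=2$, although its value at $q=1$ is just a signed power of $2$.

\subsection{Roots of unity}

At $q=1$ the sums can vanish by accident. For $k\geq3$, some coefficient of $\det^m$ indexed by $\mathcal M_k$ is zero whenever $m+1$ is composite \cite{IS}. This never happens to the polynomials.

\begin{corollary}\label{roots}
Let $w$ be smooth, $L\subseteq\Gamma(w)$, and $\zeta$ a primitive $(m+1)$-st root of unity. Then
\[
D_{L,w}(\zeta^{-1})=\zeta^{\,\ell(u_L)-\binom m2\ell(w)}\;\frac{([m]!)^k}{[L]!}\bigg|_{p=\zeta}\neq0 .
\]
Consequently, for smooth $w$ and any $L\in\mathcal M_k$, the conditions $D_{L,w}\neq0$, $u_L\leq\tilde w$ and $L\subseteq\Gamma(w)$ are equivalent.
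\end{corollary}

\begin{proof}
By Theorem \ref{main} for $w_0$, we have $\langle L\rangle\in\mathbb Z[p^{\pm1}]$. It suffices to show that at $p=\zeta$ it agrees with
\[
g(L)=p^{\ell(u_L)}([m]!)^k/[L]!.
\]
At this value $[1],\ldots,[m]$ are nonzero and $[m+1]=0$.

Let $\chi$ be the character $t_u\mapsto p^{\ell(u)}$. By \eqref{dc}, $\chi(\theta_L)=([m]!)^kg(L)$. Also by \eqref{dc}, $[M]!\,\chi(\theta_{X_M})$ is divisible by $[m+1]$. The entries of $M$ are at most $m$, so $\chi(\theta_{X_M})$ vanishes at $\zeta$. Lemma \ref{blm} now shows that $g$ satisfies all the relations at $p=\zeta$.

If $L_{1k}=m$, then $g(L)=p^{m^2(k-1)}g(L')$ by \eqref{factor}. Since $\zeta^{m(m+1)/2}=(-1)^m$, we have $\zeta^{m^2}=\kappa$ at $p=\zeta$. So $g$ obeys the same deletion rule as $\langle L\rangle$, and both equal $1$ when $k=1$. Lemma \ref{straight}, applied to $w_0$ with $d=1$, gives $g(L)=\langle L\rangle$ at $p=\zeta$ by induction on $k$.

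The last assertion follows from \eqref{support}.
\end{proof}

When $m+1$ is prime, reduce the formula modulo $1-\zeta$ and apply Wilson's theorem. This gives Glynn's congruence \cite{Gly}: the coefficient of $\prod z_{ij}^{L_{ij}}$ in $\det^m$, multiplied by $\prod L_{ij}!$, is $(-1)^k$ modulo $m+1$. For $m=2$ the corollary is the familiar evaluation of the Jones polynomial at a cube root of unity.

\end{document}
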